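\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb R}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}

\begin{document}

\title[Populations with large carrying capacity]{A short proof of an approximation for populations with large carrying capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{92D25, 60J80}
\keywords{density dependent branching processes, carrying capacity, martingales, rate of convergence}

\begin{abstract}
A population founded by one individual needs about $\log K$ generations to become comparable with the carrying capacity $K$ of its habitat. Bauman, Chigansky and Klebaner proved that its density at that time equals a nonlinear function of a Galton--Watson martingale limit, up to an error of order $K^{-1/2}\log K$ in probability. We give a short, self-contained proof, which compares the population with a single orbit of the deterministic dynamics and uses no smoothness of the nonlinear function. Under the same assumptions it gives the smaller error $K^{-1/2}\sqrt{\log K}$, in the mean.
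\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}

The first settlers of a habitat hardly compete with each other, and their number grows geometrically. Reproduction slows down once the population claims a noticeable share of the resources. A standard model of this behaviour is the density dependent branching process
\begin{equation}\label{Z}
Z_{n+1}=\sum_{j=1}^{Z_n}\xi_{n+1,j},\quad n\in\mathbb Z_+ .
\end{equation}
It depends on the carrying capacity $K\ge 1$ through the \emph{density} $\overline Z_n:=Z_n/K$. Given the past, the offspring numbers $\xi_{n+1,j}$ are independent, with common distribution function $F_{\overline Z_n}$, where $(F_x,\ x\in\Real_+)$ is a fixed family of distributions on $\mathbb Z_+$. We write $m(x)$ and $m_2(x)$ for the first two moments of $F_x$, assumed finite, and set
$$
f(x):=xm(x),\qquad \rho:=m(0)>1 .
$$
Thus $f(\overline Z_n)$ is the conditional mean of $\overline Z_{n+1}$. The $n$-th iterate of $f$ is denoted by $f^n$.

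\subsection{Large initial colony}

If $\overline Z_0=x_0>0$, the law of large numbers operates from the first generation. For fixed $n$ and $K\to\infty$, the density $\overline Z_n$ approaches $f^n(x_0)$, with Gaussian fluctuations of order $K^{-1/2}$, see \cite{KN94}.

\subsection{Small initial colony}

From now on $Z_0=1$. The density then becomes visible only around the generation\footnote{We write $[x]$ for the integer part of $x$ and $\{x\}=x-[x]$. The notation $\zeta_K=O_\P(\alpha_K)$ means that $\zeta_K/\alpha_K$ is bounded in probability as $K\to\infty$.}
$$
n_1:=[\log_\rho K],
$$
and it retains the randomness of the early generations. To describe it, one couples $Z$ with the Galton--Watson process $Y$ with $Y_0=1$ and offspring distribution $F_0$ (see Section \ref{sec:GW}), and introduces the limits
\begin{equation}\label{WH}
W:=\lim_{n\to\infty}\rho^{-n}Y_n,\qquad H(x):=\lim_{n\to\infty}f^n(x/\rho^n).
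\end{equation}
Chigansky, Jagers and Klebaner \cite{ChJK18,ChJK19} showed that $\overline Z_{n_1}-H(W\rho^{-\{\log_\rho K\}})$ tends to zero in probability. Their argument follows $Y$ up to an intermediate generation and the iterates of $f$ afterwards. Related results in continuous time appear in \cite{BHKK,BChK,BEM}. Bauman, Chigansky and Klebaner obtained the following rate, under the assumptions listed in Section \ref{sec:main}.

\begin{theorem}[\cite{BCK}]\label{thm:BCK}
If \eqref{a1}--\eqref{a3} hold, then
$$
\overline Z_{n_1}-H\big(W\rho^{-\{\log_\rho K\}}\big)=O_\P\big(K^{-1/2}\log K\big),\quad K\to\infty .
$$
\end{theorem}

Their proof compares $\overline Z_n$ with $H(Y_n/K)$ by a second order Taylor expansion of $H$ in each generation. It therefore has to show that $H$ is twice continuously differentiable, which is done through a local inverse of $H$ and an infinite product formula for $H'$. It then estimates five error terms, two of which contain $H''$ at random points. They also ask whether the factor $\log K$ is needed.

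\subsection{This paper's contribution}

We compare $\overline Z_n$ with $f^n(W/K)$ instead. This is an exact orbit of $f$, so no expansion of $H$ is needed, and $H$ enters only in the last step, through its definition. The difference between $\overline Z_n$ and the orbit solves a linear recursion, driven by the martingale part of $\rho^{-n}Z_n$. The whole proof consists of solving this recursion and showing that the martingale is close to $W$. Because its increments are added in mean square, the factor $\log K$ also improves to $\sqrt{\log K}$.

Several ingredients come from earlier work. The coupling is that of \cite{ChJK19,BCK}, and the existence of $H$ is the usual telescoping argument, also used in \cite{BCK}. The two moment bounds for $Y_n-Z_n$ in Lemma \ref{lem:V} condense calculations from \cite[Section 3.3]{BCK}. A mean square estimate for the discounted martingale part of such a gap is used, in continuous time, in \cite{BEM}. Subtracting the driving noise from a recursion is a standard device. What is new here is the comparison in Section \ref{sec:approx}, which makes the regularity theory of $H$ unnecessary. All the steps are proved below.

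\section{The main result}\label{sec:main}

The assumptions are those of \cite{BCK}.

\medskip

\begin{enumerate}
\renewcommand{\theenumi}{a\arabic{enumi}}
\addtolength{\itemsep}{0.4\baselineskip}
\item\label{a1} Offspring numbers decrease stochastically with the density: $F_y(t)\ge F_x(t)$ for all $t$ whenever $y\ge x$.
\item\label{a2} The function $m_2$ is Lipschitz, with constant $L$.
\item\label{a3} The derivatives $f'$ and $f''$ exist and are continuous and bounded, and $\sup_x|f'(x)|=f'(0)=\rho$.
\end{enumerate}

\medskip

\begin{theorem}\label{thm:main}
If \eqref{a1}--\eqref{a3} hold, there is a constant $C$ such that for all $K\ge1$ and $0\le n\le n_1$,
\begin{equation}\label{main}
\E\big|\overline Z_n-H(W\rho^n/K)\big|\le CK^{-1}\sqrt{(n+1)\rho^n}.
\end{equation}
In particular,
\begin{equation}\label{rate}
\overline Z_{n_1}-H\big(W\rho^{-\{\log_\rho K\}}\big)=O_\P\big(K^{-1/2}\sqrt{\log K}\,\big),\quad K\to\infty,
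\end{equation}
and Theorem \ref{thm:BCK} follows.
\end{theorem}

\begin{remark}
We make no claim about the optimality of the factor $\sqrt{\log K}$. It comes from the sum \eqref{WV} below, to which each generation contributes at most $C/K$.
\end{remark}

\begin{example}
In the binary splitting model of \cite{ChJK18}, an individual leaves two descendants with probability $v/(1+x)$, where $v\in(0,1]$, and one descendant otherwise. Here $m_2(x)=1+3v/(1+x)$ and $f'(x)=1+v/(1+x)^2$, so the assumptions hold with $\rho=1+v$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

We first check that $H$ exists (Section \ref{sec:H}). Next we couple $Z$ with $Y$ and show that the martingale part of $\rho^{-n}Z_n$ is close to $W$ (Section \ref{sec:GW}). This is then used to compare $\overline Z_n$ with $f^n(W/K)$ (Section \ref{sec:approx}).

Throughout, $\|X\|:=(\E X^2)^{1/2}$, and $C$ denotes constants which depend only on the family $(F_x)$. Put $c:=\sup_x|f''(x)|$. Since $f(0)=0$, assumption \eqref{a3} gives
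\begin{equation}\label{f}
|f'(x)|\le\rho,\qquad 0\le\rho-f'(x)\le cx,\qquad 0\le\rho x-f(x)\le cx^2,\qquad x\in\Real_+ .
\end{equation}

\subsection{Existence of $H$}\label{sec:H}

\begin{lemma}\label{lem:H}
The limit $H$ in \eqref{WH} exists, and $|H(x)-f^n(x/\rho^n)|\le Cx^2\rho^{-n}$ for all $x\in\Real_+$ and $n\in\mathbb Z_+$.
\end{lemma}

\begin{proof}
By \eqref{f}, the iterate $f^k$ is $\rho^k$-Lipschitz, and
$$
\big|f^{k+1}(x/\rho^{k+1})-f^k(x/\rho^k)\big|\le\rho^k\big|f(x/\rho^{k+1})-x/\rho^k\big|\le cx^2\rho^{-k-2}.
$$
Now sum over $k\ge n$.
\end{proof}

\subsection{The auxiliary martingales}\label{sec:GW}

Take independent random variables $U_{n,j}$, $n,j\in\mathbb N$, uniform on $(0,1)$, and let $\F_n:=\sigma(U_{k,j}:k\le n,\ j\in\mathbb N)$. With $F_x^{-1}(u):=\min\{t\in\mathbb Z_+:F_x(t)\ge u\}$, put
$$
\xi_{n+1,j}:=F^{-1}_{\overline Z_n}(U_{n+1,j}),\qquad \eta_{n+1,j}:=F_0^{-1}(U_{n+1,j}).
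$$
Starting from $Z_0=Y_0=1$, define $Z$ by \eqref{Z} and $Y$ by $Y_{n+1}=\sum_{j=1}^{Y_n}\eta_{n+1,j}$. By \eqref{a1} we have $\xi_{n,j}\le\eta_{n,j}$, and hence $Z_n\le Y_n$ for all $n$.

The martingale $W_n:=\rho^{-n}Y_n$ satisfies $\|W_{n+1}-W_n\|^2=(m_2(0)-\rho^2)\rho^{-n-2}$. Its increments are orthogonal, so it converges to $W$ almost surely and in $L^2$, and
\begin{equation}\label{W}
\|W_n\|\le\|W\|<\infty,\qquad \|W_n-W\|\le C\rho^{-n/2}.
\end{equation}
Since $\E(Z_{n+1}|\F_n)=Kf(\overline Z_n)$, the martingale part of $\rho^{-n}Z_n$ is the process
\begin{equation}\label{V}
V_0:=1,\qquad V_{n+1}-V_n:=\rho^{-n-1}\big(Z_{n+1}-Kf(\overline Z_n)\big).
\end{equation}

\begin{lemma}\label{lem:V}
For $0\le n\le n_1$ we have $\|V_n-W\|\le C\sqrt{n+1}\,\rho^{-n/2}$.
\end{lemma}

\begin{proof}
Let $D_k:=Y_k-Z_k\ge0$. By \eqref{W}, $\E Z_k^2\le \E Y_k^2\le C\rho^{2k}$, and so by \eqref{f}
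$$
\E D_{k+1}=\rho\,\E D_k+K\,\E\big(\rho\overline Z_k-f(\overline Z_k)\big)\le\rho\,\E D_k+C\rho^{2k}/K .
$$
Iterating from $D_0=0$ gives $\E D_k\le C\rho^{2k}/K$. Next,
$$
D_{k+1}=\sum_{j=1}^{Y_k}\big(\eta_{k+1,j}-\xi_{k+1,j}\mathbf 1_{\{j\le Z_k\}}\big),
$$
where the summands are independent given $\F_k$. Bound their variances by their second moments, and use $(a-b)^2\le a^2-b^2$ for $0\le b\le a$. Together with \eqref{a2}, this gives
$$
\var(D_{k+1}|\F_k)\le Y_k\,m_2(0)-Z_k\,m_2(\overline Z_k)\le m_2(0)D_k+LZ_k^2/K .
$$
The right hand side has mean at most $C\rho^{2k}/K$. The martingale $W_k-V_k$ starts from zero and has increments $\rho^{-k-1}\big(D_{k+1}-\E(D_{k+1}|\F_k)\big)$. Therefore
\begin{equation}\label{WV}
\|W_n-V_n\|^2=\sum_{k=0}^{n-1}\rho^{-2k-2}\,\E\,\var(D_{k+1}|\F_k)\le Cn/K .
\end{equation}
The claim follows from \eqref{W} and \eqref{WV}, since $1/K\le\rho^{-n}$.
\end{proof}

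\subsection{The approximation}\label{sec:approx}

Define the orbit and the normalized error
$$
x_n:=f^n(W/K),\qquad e_n:=\rho^{-n}(Z_n-Kx_n).
$$
We can write $f(\overline Z_n)-f(x_n)=\rho\, b_n(\overline Z_n-x_n)$, where
$$
b_n:=\frac1\rho\int_0^1f'\big(t\overline Z_n+(1-t)x_n\big)\,dt .
$$
Since $\overline Z_n\le\rho^nW_n/K$ and $x_n\le\rho^nW/K$, the bounds \eqref{f} and \eqref{W} imply
\begin{equation}\label{b}
|b_n|\le1,\qquad \|1-b_n\|\le c\,\|\overline Z_n+x_n\|\le C\rho^n/K .
\end{equation}

By \eqref{V} and the identity $x_{n+1}=f(x_n)$, the error solves the linear recursion
$$
e_{n+1}=b_ne_n+V_{n+1}-V_n,\qquad e_0=V_0-W .
$$
Consequently $r_n:=e_n-(V_n-W)$ satisfies
$$
r_{n+1}=b_nr_n-(1-b_n)(V_n-W),\qquad r_0=0,
$$
and, because $|b_n|\le1$,
\begin{equation}\label{path}
|e_n|\le|V_n-W|+\sum_{k=0}^{n-1}(1-b_k)\,|V_k-W| .
\end{equation}
This inequality holds path by path, so it does not matter that the $b_k$ depend on the future through $W$.

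Now let $n\le n_1$, so that $\rho^n\le K$. Taking expectations in \eqref{path} and applying the Cauchy--Schwarz inequality, \eqref{b} and Lemma \ref{lem:V}, we get
$$
\E|e_n|\le C\sqrt{n+1}\,\Big(\rho^{-n/2}+\frac1K\sum_{k=0}^{n-1}\rho^{k/2}\Big)\le C\sqrt{n+1}\,\rho^{-n/2}.
$$
In other words, $\E|\overline Z_n-x_n|\le CK^{-1}\sqrt{(n+1)\rho^n}$. Finally, Lemma \ref{lem:H} with $x=W\rho^n/K$ gives
$$
\E\big|x_n-H(W\rho^n/K)\big|\le C\rho^nK^{-2}\,\E W^2\le CK^{-1}.
$$
Adding the last two bounds proves \eqref{main}. For $n=n_1$ we have $\rho^{n}/K=\rho^{-\{\log_\rho K\}}\le 1$, and \eqref{rate} follows by Markov's inequality. \qed

\end{document}
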